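\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\go}{\mathcal{G}^{(0)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Uniqueness of the diagonal in Steinberg algebras]
{Uniqueness of the diagonal and the isomorphism problem for Steinberg algebras of $\Z^d$-actions}
\author{Claude}
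\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic zero, and let $\HH$ be the transformation groupoid of an aperiodic
$\Z^d$-subshift, or of a zero-dimensional extension of one. We prove that the Steinberg algebra $A_K(\HH)$,
with no extra structure, determines $\HH$ among all principal ample groupoids. Every isomorphism from the algebra
of such a groupoid onto $A_K(\HH)$ becomes diagonal-preserving after an inner automorphism, and Morita equivalence of
the algebras forces equivalence of the groupoids. As an application, two minimal homeomorphisms of the Cantor set
have isomorphic Steinberg algebras exactly when they are flip conjugate.
\end{abstract}

\maketitle

\section{Introduction}

The Steinberg algebra $A_K(\G)$ of an ample groupoid $\G$ was defined in \cite{St} and \cite{CFST}. A basic
question is how much of $\G$ can be read off from it. For a groupoid graded by a suitable cocycle, Clark, Exel and
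Pardo recover the open invariant sets from the graded ideals \cite{CEP}. The reconstruction theorems of
\cite{ABHS,CR,St2,Aetal} recover the whole groupoid, but they need the diagonal subalgebra $A_K(\go)$ as part of the
data. For Leavitt path algebras one can trade the diagonal for other structure: the involution, if the coefficients
are integers \cite{Car}, or the grading, if the graphs are finite and essential \cite{BD}.

Here we show that for a large class of groupoids the algebra alone is enough. The class consists of the
transformation groupoids $\HH$ of those $\Z^d$-actions which have an aperiodic subshift as a factor. Suppose that $K$ has
characteristic zero and that $\G$ is \emph{any} principal ample groupoid with $A_K(\G)\cong A_K(\HH)$. We prove that the
two diagonals are conjugate by a unit, so that $\G\cong\HH$. If the algebras are only Morita equivalent, we prove that
the groupoids are equivalent, which is the converse, for this class, of a theorem of Clark and Sims \cite{CS}.
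The first statement is an algebraic counterpart of the uniqueness theorems for Cartan subalgebras of
$\mathrm{II}_1$ factors that began with \cite{OP}. Its $C^*$-algebraic analogue is false already for $d=1$ \cite{GPS}.

Section~\ref{sec:prelim} fixes notation and collects some $K$-theoretic facts. In Section~\ref{sec:main} we state the
rigidity theorem and deduce it from two propositions. The deduction rests on a dimension count modelled on
Bernstein's inequality for modules over the Weyl algebra \cite{Bern}. We also determine all automorphisms of
$A_K(\HH)$.

The two propositions are proved in Sections~\ref{sec:der} and~\ref{sec:growth}. The first says that the
derivations which define the $\Z^d$-grading of $A_K(\HH)$ come, up to inner derivations, from a cocycle on $\G$. It
combines Poincar\'e duality for $\Z^d$ with the description of Hochschild homology in \cite{ACM}. The second says that
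this cocycle grows along the orbits of $\G$ as fast as the coordinates of $\Z^d$ do. It uses Keldysh's completeness
theorem for non-selfadjoint operators.

In Section~\ref{sec:cms} we turn to minimal homeomorphisms of the Cantor set, all of which are covered. Their Steinberg
algebras are isomorphic as rings if and only if the homeomorphisms are flip conjugate.

Our proof needs both characteristic zero and trivial isotropy. In particular, it says nothing about the isomorphism
problem for Leavitt path algebras of graphs with cycles.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a field of characteristic zero, and groupoids are ample and Hausdorff, with compact unit
space.\footnote{Isomorphisms, derivations and Morita equivalences are $K$-linear, except in Section~\ref{sec:cms}.}
We write $r$ and $s$ for the range and source maps of $\G$, and $\G_g=s\inv(g)$ for $g\in\go$. The groupoid is
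\emph{principal} if $(r,s)$ is injective.

Let $C(Y,K)$ denote the locally constant $K$-valued functions on a space $Y$, and $C_c(Y,K)$ those of compact support.
The \emph{Steinberg algebra} $A_K(\G)$ is $C_c(\G,K)$ with the product
\[
(ab)(\gamma)=\sum_{\gamma_1\gamma_2=\gamma}a(\gamma_1)b(\gamma_2).
\]
The same formula makes $C(\G,K)$ into an $A_K(\G)$-bimodule. The \emph{diagonal} of $A_K(\G)$ is the commutative
subalgebra $A_K(\go)$, which is spanned by its idempotents. An isomorphism of Steinberg algebras is
\emph{diagonal-preserving} if it maps one diagonal onto the other.

A \emph{cocycle} is a locally constant homomorphism from $\G$ to a group. A cocycle $c:\G\to(K,+)$ defines a derivation
$\delta_c$ of $A_K(\G)$, by $\delta_c(b)(\gamma)=c(\gamma)b(\gamma)$. It vanishes on the diagonal.

The following is the easy, principal, case of the known reconstruction theorems.

\begin{lemma}\label{lem:diag}
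Let $\G$ and $\G'$ be principal, and let $\phi:A_K(\G)\to A_K(\G')$ be a diagonal-preserving isomorphism. Then there
are an isomorphism of topological groupoids $\sigma:\G\to\G'$ and a cocycle $\chi:\G\to K^\times$ such that
$\phi(b)(\sigma(\gamma))=\chi(\gamma)b(\gamma)$ for all $b$ and $\gamma$.
\end{lemma}

\begin{proof}
The restriction of $\phi$ to the diagonal comes from a homeomorphism $\sigma_0$ of the unit spaces. A pair of units
$(y,x)$ lies in the compact set $(r,s)(\supp b)$ if and only if $ebf\ne0$ for all diagonal idempotents $e,f$ with
$e(y)=f(x)=1$. Hence $\sigma_0\times\sigma_0$ induces an isomorphism $\sigma:\G\to\G'$ with
$\sigma(\supp b)=\supp\phi(b)$. It is a homeomorphism, because the supports are exactly the compact open sets. The
functionals $b\mapsto\phi(b)(\sigma(\gamma))$ and $b\mapsto b(\gamma)$ have the same kernel, and we let $\chi(\gamma)$ be
their ratio. Testing on characteristic functions of bisections shows that $\chi$ is a cocycle.
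\end{proof}

Let $d\ge1$, and let $\Z^d$ act on a nonempty compact, metrizable, zero-dimensional space $X$.

\begin{definition}\label{def:factor}
The action \emph{has an aperiodic subshift factor} if there is a finite clopen partition $\mathcal W$ of $X$ with the
following property: for every $x\in X$ and every nonzero $n\in\Z^d$, there is $m\in\Z^d$ such that $m\cdot x$ and
$(m+n)\cdot x$ lie in different members of $\mathcal W$.
\end{definition}

This says that $\Z^d$ acts freely on the subshift obtained by coding orbits with $\mathcal W$. We fix such an action
until the end of Section~\ref{sec:growth}. Let $\HH=\Z^d\times X$ be its transformation groupoid, with $s(n,x)=x$ and
$r(n,x)=n\cdot x$, and put
\[
A=A_K(\HH),\qquad D=C(X,K),\qquad u^n=1_{\{n\}\times X}.
\]
Then $A=\bigoplus_n u^nD=\bigoplus_n Du^n$, and $u^n1_Vu^{-n}=1_{n\cdot V}$. We write $u_1,\dots,u_d$ for the units
that correspond to the standard basis of $\Z^d$. Since the action is free, $\HH$ is principal and the centre of $A$ consists
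of the invariant functions in $D$. The grading gives commuting derivations $\delta_1,\dots,\delta_d$ of $A$,
\[
\delta_i(fu^n)=n_ifu^n\qquad(f\in D),
\]
which we apply to matrices entry by entry. If $K\subseteq\C$ and $\nu$ is an invariant probability measure on $X$, then
$\tau_\nu(\sum f_nu^n)=\int f_0\,d\nu$ is a trace with $\tau_\nu\circ\delta_i=0$. We extend it to matrices by summing
over the diagonal entries.

\begin{lemma}\label{lem:K}
Let $H_0$ be the group of coinvariants of $C(X,\Z)$ under $\Z^d$, and let $KH$ denote homotopy $K$-theory.
\begin{enumerate}[(a)]
\item The composite $H_0\to K_0(A)\to KH_0(A)$ is an isomorphism.
\item Suppose that $V_1,\dots,V_l$ are clopen sets with $\bigoplus_jA1_{V_j}\cong A$ as left modules. Then, after
subdividing the $V_j$, there are $n_j\in\Z^d$ such that the sets $n_j\cdot V_j$ partition $X$.
\item If $K\subseteq\C$, then $\tau_\nu\bigl(p[\delta_i(p),\delta_j(p)]\bigr)=0$ for every idempotent matrix $p$ over
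$A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functor $KH$ commutes with finite products and directed unions \cite{Wei}. So $KH_0(D)=C(X,\Z)$, and
$KH_j(D)=0$ for $j<0$. For an automorphism $\alpha$ of a ring $R$ there is an exact sequence \cite{CT}
\[
KH_j(R)\xrightarrow{\,1-\alpha\,}KH_j(R)\longrightarrow KH_j(R\rtimes_\alpha\Z)\longrightarrow KH_{j-1}(R).
\]
Apply it $d$ times. At each step the negative groups remain zero and $KH_0$ is replaced by its coinvariants. This
argument does not use Definition~\ref{def:factor}.

(b) The type semigroup of the action consists of finite families of clopen sets, up to subdivision and translation.
Its Grothendieck group is $H_0$. Let $y$ be the class of $(V_1,\dots,V_l)$ and let $z$ be the class of $X$. By (a) we
have $y+mz=(m+1)z$ for some $m\ge0$. Wehrung proved that for actions of supramenable groups, such as $\Z^d$, the type
semigroup is strongly separative: $a+b=2b$ implies $a=b$ (\cite[Chapter~5]{Weh}; see also \cite{Ara}). If $m\ge1$, this
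applies to $a=y+(m-1)z$ and $b=mz$, and lowers $m$ by one. Hence $y=z$.

(c) The expression is the pairing of $[p]$ with the cyclic cocycle
\[
(a_0,a_1,a_2)\mapsto\tau_\nu\bigl(a_0\delta_i(a_1)\delta_j(a_2)-a_0\delta_j(a_1)\delta_i(a_2)\bigr).
\]
So it is an additive function of the Chern character of $[p]$ in periodic cyclic homology. In characteristic zero that
Chern character factors through $KH_0(A)$ \cite{Cor}. By (a) it suffices to take $p=1_V$, and then $\delta_i(p)=0$.
\end{proof}

\section{A rigidity theorem}\label{sec:main}

This section contains our main result. No relation between the two diagonals is assumed in it, and $\G$ is not assumed
to be graded.

\begin{thm}[Rigidity Theorem]\label{thm:main}
Let $K$ be a field of characteristic zero. Let $\HH$ be the transformation groupoid of an action of $\Z^d$ on a compact,
metrizable, zero-dimensional space, and suppose that the action has an aperiodic subshift factor. Let $\G$ be a
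principal ample groupoid with compact unit space.
\begin{enumerate}[(a)]
\item If $A_K(\G)$ is Morita equivalent to $A_K(\HH)$, then $\G$ is equivalent to $\HH$.
\item If $\phi:A_K(\G)\to A_K(\HH)$ is an isomorphism, then there is a unit $v\in A_K(\HH)$ such that
$b\mapsto v\phi(b)v\inv$ is diagonal-preserving. In particular $\G\cong\HH$.
\end{enumerate}
\end{thm}

We treat both parts together. Put $B=A_K(\G)$ and $E=A_K(\go)$, and identify
\begin{equation}\label{eq:setup}
B=pM_k(A)p,
\end{equation}
where $p\in M_k(A)$ is a full idempotent. In part (b) we have $k=1$ and $p=1$.

The algebra $A$ has countable dimension, hence so do $B$ and $A_\Q(\G)$. Therefore $p$, an equation showing that $p$ is
full, and the identification \eqref{eq:setup} are all defined over a countable subfield of $K$. It is enough to prove
the theorem over that subfield, which embeds in $\C$. \emph{Until the end of Section~\ref{sec:growth} we keep the
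notation \eqref{eq:setup}, and in the proofs we assume that $K\subseteq\C$.}

The proof depends on the following two propositions, which are established in Sections~\ref{sec:der}
and~\ref{sec:growth}.

\begin{prop}\label{prop:der}
There are $t_1,\dots,t_d\in M_k(A)$ and a cocycle $c=(c_1,\dots,c_d):\G\to K^d$ such that, for all $i$ and $j$:
\begin{enumerate}[(a)]
\item $\delta_i(b)+[t_i,b]=\delta_{c_i}(b)$ for every $b\in B$;
\item the matrix $\Omega_{ij}=\delta_i(t_j)-\delta_j(t_i)+[t_i,t_j]$ satisfies $p\,\Omega_{ij}=\Omega_{ij}\,p=0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:growth}
For $c$ as above there is a constant $C$ such that
\[
\#\{\gamma\in\G_g:|c(\gamma)|\le R\}\le C(1+R)^d
\]
for all $g\in\go$ and $R\ge0$. Here $|\cdot|$ is the Euclidean norm of $\C^d$.
\end{prop}

Let $P=A^kp$, a set of row vectors. It is an invertible $A$--$B$-bimodule. For $q\in P$ put
\[
\theta_i(q)=\delta_i(q)-qt_i.
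\]
By Proposition~\ref{prop:der}(a), for $a\in A$ and $b\in B$ we have
\begin{equation}\label{eq:leibniz}
\theta_i(aq)=a\theta_i(q)+\delta_i(a)q,\qquad\theta_i(qb)=\theta_i(q)b+q\,\delta_{c_i}(b).
\end{equation}
Taking $b=p$ shows that $\theta_i$ maps $P$ to itself. Moreover $[\theta_i,\theta_j](q)=-q\,\Omega_{ij}=0$. So the
$\theta_i$ are commuting endomorphisms of $P$ as a $D$--$E$-bimodule, and $\theta_iu^n=u^n(\theta_i+n_i)$.

For $g\in\go$ let $\mathfrak m_g$ be the ideal of functions in $E$ that vanish at $g$. The \emph{fibre} of a right
$E$-module $M$ is $M_g=M/M\mathfrak m_g$, and we write $q_g$ for the image of $q\in M$. The fibre is also the localization
of $M$ at $\mathfrak m_g$. Hence a map of $E$-modules is bijective as soon as it is bijective on every fibre.

The fibre $B_g$ has basis $\G_g$. It is a simple left $B$-module: the elements of $\G_g$ have distinct ranges, so $E$
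separates them, and bisections move any one of them to any other. Therefore $P_g=P\otimes_BB_g$ is a simple $A$-module.
The $\theta_i$ act on it.

\begin{lemma}\label{lem:fibre}
For every $g\in\go$ the operators $\theta_1,\dots,\theta_d$ have a common eigenvector in $P_g$. If $w$ is any such
eigenvector, then $\{u^nw:n\in\Z^d\}$ is a basis of $P_g$, and there is $x\in X$ with $fw=f(x)w$ for all $f\in D$.
\end{lemma}

\begin{proof}
We begin with an upper bound for the growth of $P_g$. Let $q_1,\dots,q_m$ generate $P$ as a right $B$-module, and put
\[
F_R=\operatorname{span}\{q_j\otimes\gamma:1\le j\le m,\ \gamma\in\G_g,\ |c(\gamma)|\le R\}.
\]
These subspaces exhaust $P_g$, and $\dim F_R\le mC(1+R)^d$ by Proposition~\ref{prop:growth}. Express the finitely many
elements $u_iq_j$ and $\theta_i(q_j)$ in terms of the generators. Choose $C_1>0$ which bounds $|c|$ on the supports of
all the coefficients. Since $\theta_i(q_j\otimes\gamma)=\theta_i(q_j)\otimes\gamma+c_i(\gamma)\,q_j\otimes\gamma$, we get
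\begin{equation}\label{eq:filtration}
u_iF_R\subseteq F_{R+C_1},\qquad\theta_iF_R\subseteq F_{R+C_1}.
\end{equation}

Next regard $P_g$ as a module over the polynomial ring $K[\theta_1,\dots,\theta_d]$. Choose $z\ne0$ whose annihilator
$\pp$ is maximal among the annihilators of nonzero vectors. Then $\pp$ is prime. The annihilator of $u^nz$ is
\[
\pp_n=\{h:h(\theta+n)\in\pp\},
\]
and it is maximal in the same sense. Let $M_n$ be the space of vectors killed by $\pp_n$, so that $M_n=u^nM_0$. Every
nonzero vector of $M_n$ has annihilator exactly $\pp_n$.

Let $\Lambda=\{n:\pp_n=\pp\}$, a subgroup of $\Z^d$, and let $l$ be its rank. We need two observations.

First, the spaces $M_n$ belonging to distinct cosets of $\Lambda$ are independent. Otherwise one of the primes $\pp_n$
would contain a product of others, and hence one of the others, contrary to maximality.

Second, choose linear forms $y_1,\dots,y_l$ in the $\theta_i$ which are dual to a basis of $\Lambda$. Then
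$\pp\cap K[y_1,\dots,y_l]=0$. Indeed, if $h\in\pp$ and $n\in\Lambda$, then $h(\theta+jn)\in\pp$ for all $j\in\Z$. As $K$ has
characteristic zero, the derivative of $h$ in the direction $n$ also lies in $\pp$. Differentiating a nonzero element of
$\pp\cap K[y_1,\dots,y_l]$ enough times would then give $1\in\pp$.

Now let $e_1,\dots,e_N\in D$ be orthogonal idempotents with $e_jz\ne0$ for all $j$. Each $e_jz$ lies in $M_0$, because
$D$ commutes with the $\theta_i$. Choose $d-l$ standard basis vectors of $\Z^d$ whose span $\Lambda'$ meets $\Lambda$
trivially. By the two observations and orthogonality, the vectors
\[
u^n\,y_1^{\alpha_1}\cdots y_l^{\alpha_l}\,e_jz\qquad(n\in\Lambda',\ \alpha_1,\dots,\alpha_l\ge0,\ 1\le j\le N)
\]
are linearly independent. Fix $R_0$ with $e_1z,\dots,e_Nz\in F_{R_0}$, and let the $\alpha_i$ and the $d-l$ coordinates
of $n$ range over $\{0,\dots,R\}$. By \eqref{eq:filtration},
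\[
N(R+1)^d\le\dim F_{R_0+dC_1R}\le mC(1+R_0+dC_1R)^d.
\]
Letting $R\to\infty$ gives $N\le mC(dC_1)^d$.

We may therefore take $N$ as large as possible. Put $w=e_1z$. For every idempotent $e\in D$, one of $ew$ and $(1-e)w$
is zero. So $D$ acts on $w$ by a character, which is evaluation at some $x\in X$. Then $D$ acts on $u^nw$ by evaluation at
$n\cdot x$. These points are distinct, so the $u^nw$ are independent. They span a submodule, which is all of $P_g$ by
simplicity. In particular $Kw$ is an entire eigenspace of $D$, and so $\theta_iw=\lambda_iw$ for some $\lambda_i\in K$.
Finally $\theta_iu^nw=(\lambda_i+n_i)u^nw$. Thus every common eigenvector of the $\theta_i$ is a multiple of some $u^nw$,
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first choose the eigenvectors continuously. As a right module, $P$ is a direct summand of some $B^m$. It follows that
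for each $q\in P$ the set $\{g:q_g\ne0\}$ is clopen, being a finite union of sets $s(\supp b)$, and that it is empty only
if $q=0$. Given $g$, lift a common eigenvector in $P_g$ to $q\in P$, and let $\lambda_i$ be its eigenvalues. Applying the
previous remark to $q$ and to the elements $\theta_i(q)-\lambda_iq$, we see that $q_{g'}$ is a common eigenvector for all
$g'$ in a clopen neighbourhood of $g$. By compactness we can patch finitely many such $q$ along a clopen partition of
$\go$. This gives $w\in P$ such that $w_g$ is a common eigenvector for every $g$.

By Lemma~\ref{lem:fibre} there is a map $\pi:\go\to X$ with $fw_g=f(\pi(g))w_g$ for $f\in D$. The set where $f\circ\pi$ takes
a given value $\lambda$ is the set where $fw-\lambda w$ has zero image, so it is clopen. Hence $\pi$ is continuous, and
\[
fw=w\,(f\circ\pi)\qquad(f\in D).
\]
Regard $E$ as a $D$-module through $\pi$. We obtain a map of $A$--$E$-bimodules
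\[
\Phi:A\otimes_DE\to P,\qquad\Phi(a\otimes h)=awh.
\]
Its domain is the free right $E$-module on the elements $u^n\otimes1$. By Lemma~\ref{lem:fibre}, $\Phi$ is bijective on
every fibre, so it is an isomorphism.

We claim that $\pi$ is a local homeomorphism. We have $P=\bigoplus_nu^nwE$, and each summand is a left $D$-submodule.
Since $P$ is projective over $A$ and $A$ is free over $D$, the summand $wE\cong E$ is projective over $D$. Since $P$ is
finitely generated over $A$, there are $h_1,\dots,h_N\in E$ with $P=\sum_iAwh_i$. Comparing the components in $wE$ shows
that the $h_i$ generate $E$ over $D$. Partition $\go$ into nonempty clopen sets $U_1,\dots,U_l$ on which all the $h_i$ are
constant. The homomorphism
\[
D\to E1_{U_j},\qquad f\mapsto(f\circ\pi)1_{U_j},
\]
is then onto, and it splits as a map of $D$-modules. So its kernel is $D1_{X\setminus V_j}$ for some clopen set $V_j$, and
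$\pi$ restricts to a homeomorphism $\pi_j:U_j\to V_j$. This proves the claim.

Consequently $\Phi$ gives an isomorphism of left $A$-modules
\begin{equation}\label{eq:P}
\bigoplus_{j=1}^lA1_{V_j}\longrightarrow P,\qquad(a_j)\mapsto\sum_ja_jw1_{U_j}.
\end{equation}
Under it, right multiplication by $h\in E$ becomes right multiplication by $h\circ\pi_j\inv$ on the $j$th summand.

(a) Let $e=\operatorname{diag}(1_{V_1},\dots,1_{V_l})$. Taking endomorphism rings in \eqref{eq:P} gives an isomorphism
$B\cong eM_l(A)e$ which maps $E$ onto $\bigoplus_jD1_{V_j}$. But $eM_l(A)e$ is the Steinberg algebra of the principal
groupoid
\[
\HH_V=\{(i,\gamma,j):\gamma\in\HH,\ r(\gamma)\in V_i,\ s(\gamma)\in V_j\},
\]
and $\bigoplus_jD1_{V_j}$ is its diagonal. By Lemma~\ref{lem:diag},
\begin{equation}\label{eq:HV}
\G\cong\HH_V.
\end{equation}
Since $P$ is a generator, the $1_{V_j}$ generate $A$ as an ideal, so $\bigcup_jV_j$ meets every orbit. Thus $\HH_V$ is the
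pullback of $\HH$ along a local homeomorphism whose image meets every orbit, and it is therefore equivalent to $\HH$.

(b) Here $P=A$. By \eqref{eq:P} and Lemma~\ref{lem:K}(b), after subdividing the $U_j$ and $V_j$ we can find $n_j\in\Z^d$
such that the sets $n_j\cdot V_j$ partition $X$. Put
\[
v=\sum_ju^{n_j}w1_{U_j}.
\]
The map $a\mapsto av$ is the composite of \eqref{eq:P} with the bijection $A\to\bigoplus_jA1_{V_j}$ given by
$a\mapsto(au^{n_j}1_{V_j})_j$. So it is bijective, and $v$ is a unit. Let $\pi':\go\to X$ be the homeomorphism with
$\pi'(g)=n_j\cdot\pi(g)$ for $g\in U_j$. Then $fv=v\,(f\circ\pi')$ for all $f\in D$, whence $vEv\inv=D$. By
Lemma~\ref{lem:diag}, $\G\cong\HH$.
\end{proof}

Taking $\G=\HH$, we obtain all the automorphisms.

\begin{cor}
With $K$ and $\HH$ as in Theorem~\ref{thm:main}, every automorphism of $A_K(\HH)$ is a composite of an inner
automorphism, pointwise multiplication by a cocycle $\HH\to K^\times$, and an automorphism induced by an automorphism of
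$\HH$.
\end{cor}

Two free actions are continuously orbit equivalent exactly when their transformation groupoids are isomorphic
\cite[Theorem~1.2]{Li}. So we also have the following.

\begin{cor}
Let $K$ be a field of characteristic zero, let $X$ be an aperiodic $\Z^d$-subshift, and let a countable group $\Gamma$ act
freely on a compact zero-dimensional space $Y$. Then $C(Y,K)\rtimes\Gamma\cong C(X,K)\rtimes\Z^d$ if and only if the two
actions are continuously orbit equivalent.
\end{cor}

\section{Derivations of Steinberg algebras}\label{sec:der}

Our goal in this section is Proposition~\ref{prop:der}. We first show that a derivation differs from one given by a
cocycle by the commutator with a function on the groupoid. The difficulty is that this function need not have compact
support.

\begin{lemma}\label{lem:split}
Let $\G$ be a principal groupoid and let $\delta$ be a derivation of $A_K(\G)$. Then $\delta=\delta_c+[a,\cdot\,]$ for
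some cocycle $c:\G\to K$ and some $a\in C(\G,K)$. If $\G=\HH$, then $a\in A$.
\end{lemma}

\begin{proof}
For $f$ and $h$ in the diagonal, evaluating $\delta(fh)=\delta(hf)$ at $\gamma$ gives
\[
\delta(f)(\gamma)\bigl(h(s(\gamma))-h(r(\gamma))\bigr)=\delta(h)(\gamma)\bigl(f(s(\gamma))-f(r(\gamma))\bigr).
\]
If $\gamma\notin\go$, choose $f$ with $f(s(\gamma))=1$ and $f(r(\gamma))=0$, and put $a(\gamma)=\delta(f)(\gamma)$. By the
display, this does not depend on $f$, and $\delta(h)(\gamma)=[a,h](\gamma)$ for all diagonal $h$. Put $a=0$ on the clopen
set $\go$. Then $a$ is locally constant. If $h$ is a diagonal idempotent, the equation $\delta(h)=\delta(h)h+h\delta(h)$
forces $\delta(h)$ to vanish on $\go$. Therefore the derivation
\[
\delta'=\delta-[a,\cdot\,]:A_K(\G)\to C(\G,K)
\]
kills the diagonal, and so it is a map of bimodules over the diagonal.

Let $U$ be a compact open bisection and let $\gamma\notin U$. As $\G$ is principal, there are diagonal idempotents $e,f$
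with $e(r(\gamma))=f(s(\gamma))=1$ and $e1_Uf=0$. Hence $\delta'(1_U)(\gamma)=0$. For $\gamma\in U$ put
$c(\gamma)=\delta'(1_U)(\gamma)$. This does not depend on $U$, since two bisections through $\gamma$ agree over a
neighbourhood of $s(\gamma)$. The Leibniz rule shows that $c$ is a cocycle, and $\delta'=\delta_c$.

Now let $\G=\HH$, and let $\mathcal W$ be as in Definition~\ref{def:factor}. Since $[a,A]\subseteq A$, there is a finite set
$F\subseteq\Z^d$ containing $0$ such that the functions $u_iau_i\inv-a$ and $[a,1_W]$, for $1\le i\le d$ and
$W\in\mathcal W$, are supported in $F\times X$. Let $n\notin F$. Then $a(n,\cdot)$ is constant on orbits, and $a(n,x)=0$
whenever $\mathcal W$ separates $x$ from $n\cdot x$. Every orbit contains such a point. So $a$ is supported in $F\times X$.
\end{proof}

To pass from $A$ to $B$ we need a description of inner derivations that does not mention the groupoid. Hochschild
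homology provides one. Recall that the Hochschild complex of an algebra $R$ with coefficients in a bimodule $M$ has terms
$M\otimes R^{\otimes j}$. We denote its boundary by $\beta$, and its homology for $M=R$ by $HH_j(R)$. A derivation $\delta$ of
$R$ acts by the cap product
\[
\iota_\delta(b_0\otimes b_1\otimes\dots\otimes b_j)=b_0\delta(b_1)\otimes b_2\otimes\dots\otimes b_j,
\]
which induces a map $HH_j(R)\to HH_{j-1}(R)$ \cite[Section~4.1]{Lod}.

Let $\G^{(j)}$ be the space of composable $j$-tuples. The homology of $\G$ is computed by the complex $C_c(\G^{(j)},K)$,
whose boundary is the alternating sum of the push-forwards along the face maps. Define
\begin{gather*}
\rho:C(\G,K)\otimes A_K(\G)^{\otimes j}\to C_c(\G^{(j)},K),\\
\rho(b_0\otimes\dots\otimes b_j)(\gamma_1,\dots,\gamma_j)
=b_0\bigl((\gamma_1\cdots\gamma_j)\inv\bigr)\,b_1(\gamma_1)\cdots b_j(\gamma_j),
\end{gather*}
and let $\rho$ be restriction to $\go$ when $j=0$. The result has compact support even if $b_0$ does not. By the formula
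for convolution, $\rho$ takes each Hochschild face map to the corresponding push-forward, so it is a chain map.

\begin{lemma}\label{lem:capzero}
Let $\G$ be a principal groupoid, and let $\delta$ be a derivation of $A_K(\G)$ of the form $[a,\cdot\,]$, with
$a\in C(\G,K)$. Then $\iota_\delta$ is zero on $HH_j(A_K(\G))$ for every $j\ge1$.
\end{lemma}

\begin{proof}
The restriction of $\rho$ to the subcomplex $A_K(\G)^{\otimes(j+1)}$ is a quasi-isomorphism \cite{ACM}. We recall the reason.
The diagonal is a directed union of algebras $K^m$, which are separable. By \cite[Theorem~1.2.13]{Lod}, homology is therefore
unchanged if all tensor products, including the cyclic one, are taken over the diagonal. This replaces $C_c(\G^{j+1},K)$ by
the functions on the closed set where $\gamma_0\cdots\gamma_j$ is defined and has the same range and source. Since $\G$ is
principal, that product is a unit. So the closed set is a copy of $\G^{(j)}$, and the quotient map is $\rho$.

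Now put $h(b_0\otimes b_1\otimes\dots\otimes b_j)=b_0a\otimes b_1\otimes\dots\otimes b_j$, a chain with coefficients in
$C(\G,K)$. All face maps except the first commute with $h$, and the first gives
\[
(\beta h-h\beta)(b_0\otimes\dots\otimes b_j)=(b_0ab_1-b_0b_1a)\otimes b_2\otimes\dots\otimes b_j.
\]
Thus $\beta h-h\beta=\iota_\delta$. If $z$ is a cycle, then $\rho(\iota_\delta z)$ is the boundary of $\rho(hz)$. By the
first paragraph, $\iota_\delta z$ is a boundary.
\end{proof}

\begin{lemma}\label{lem:duality}
A derivation $\delta$ of $B$ for which $\iota_\delta$ is zero on $HH_d(B)$ is inner.
\end{lemma}

\begin{proof}
The assertion is that the cap product
\[
HH^1(B)\to\operatorname{Hom}\bigl(HH_d(B),HH_{d-1}(B)\bigr)
\]
is injective. Hochschild homology, cohomology and the cap product are Morita invariant (see \cite{AK}), so we may prove it
for $A$ instead. By Lemmas~\ref{lem:split} and~\ref{lem:capzero} we may also assume that $\delta=\delta_\xi$ for a cocycle
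$\xi:\HH\to K$.

The complex $C_c(\HH^{(j)},K)$ is the bar complex of $\Z^d$ with coefficients in $D$, and $\xi$ is a $1$-cocycle of $\Z^d$
with the same coefficients. The $u_i$ commute, so
\[
z=\sum_{\sigma\in S_d}\sgn(\sigma)\,(u_1\cdots u_d)\inv\otimes u_{\sigma(1)}\otimes\dots\otimes u_{\sigma(d)}
\]
is a Hochschild cycle. Its image $\rho(z)$ is the fundamental cycle of $\Z^d$, with coefficient $1\in D$. Furthermore
\[
\rho(\iota_\delta z)(\gamma_2,\dots,\gamma_d)=\sum_{\gamma_1}\xi(\gamma_1)\,\rho(z)(\gamma_1,\dots,\gamma_d),
\]
which is, up to sign, the cap product of $\xi$ with the fundamental cycle. By hypothesis its class is zero. Poincar\'e
duality for $\Z^d$ says that this cap product is an isomorphism $H^1(\Z^d,D)\to H_{d-1}(\Z^d,D)$
\cite[Section~VIII.10]{Br}. Hence $\xi=f\circ r-f\circ s$ for some $f\in D$, and $\delta=[f,\cdot\,]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:der}]
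The map $b\mapsto p\delta_i(b)p$ is a derivation of $B$. By Lemma~\ref{lem:split} it differs from some $\delta_{c_i}$ by the
commutator with an element of $C(\G,K)$. By Lemmas~\ref{lem:capzero} and~\ref{lem:duality} the difference is inner. So there
is $a_i\in B$ with
\[
p\delta_i(b)p+[a_i,b]=\delta_{c_i}(b)\qquad(b\in B).
\]
Put $t_i=a_i+[p,\delta_i(p)]$. Since $p\delta_i(p)p=0$, for $b=pbp$ we have
\[
\delta_i(b)+\bigl[[p,\delta_i(p)],b\bigr]=\delta_i(b)-\delta_i(p)b-b\delta_i(p)=p\delta_i(b)p.
\]
This proves (a).

The commutator of the derivations $\delta_i+[t_i,\cdot\,]$ and $\delta_j+[t_j,\cdot\,]$ is $[\Omega_{ij},\cdot\,]$. It
vanishes on $B$, because $\delta_{c_i}$ and $\delta_{c_j}$ commute. Thus $p\,\Omega_{ij}=\Omega_{ij}\,p$ is central in $B$. As
$p$ is full, it equals $\omega p$ for an invariant function $\omega\in D$.

Let $\nu$ be an invariant probability measure and write $\tau=\tau_\nu$. By (a) we have $\delta_i(p)=[p,t_i]$, so
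\[
\tau(p\,\delta_i(t_j))=-\tau(\delta_i(p)t_j)=-\tau(p[t_i,t_j]).
\]
Exchanging $i$ and $j$ and adding up the three terms of $\Omega_{ij}$, we get $\tau(p\,\Omega_{ij})=-\tau(p[t_i,t_j])$. We
also have $p\delta_i(p)\delta_j(p)p=-pt_i(1-p)t_jp$, and therefore
\[
\tau(\omega p)=-\tau(p[t_i,t_j])=\tau\bigl(p[\delta_i(p),\delta_j(p)]\bigr)=0,
\]
by Lemma~\ref{lem:K}(c). Now let $\lambda$ be a value of $\omega$. Since $\Z^d$ is amenable, we can choose $\nu$ supported on
the invariant clopen set $\omega\inv(\lambda)$. Then $\lambda\tau(p)=0$. The trace $\tau$ is nonnegative on idempotents, as they
are similar to projections over the $C^*$-algebra $C(X)\rtimes\Z^d$. Fullness of $p$ then gives $\tau(p)>0$. So $\lambda=0$,
which proves (b).
\end{proof}

\section{Growth of the orbits}\label{sec:growth}

In this section we prove Proposition~\ref{prop:growth}. The idea is that, along an orbit of $\HH$, the cocycle $c$ is
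implemented by bounded perturbations of the coordinate operators, and such operators have few eigenvalues in a ball.

We use two classical results on compact operators. A \emph{root space} of an operator is the generalized eigenspace of one
of its eigenvalues, and $s_1\ge s_2\ge\cdots$ denote singular values.

\begin{itemize}
\item \emph{Keldysh's theorem} \cite[Theorem~V.8.1]{GK}. Let $H$ be a selfadjoint operator in some Schatten class of finite
order, and let $S$ be compact. If $H(1+S)$ is injective, then its root spaces span a dense subspace.
\item \emph{Weyl's inequality} \cite[Section~II.3]{GK}. If a compact operator has $N$ linearly independent eigenvectors, then
the product of the absolute values of their eigenvalues is at most $s_1\cdots s_N$.
\end{itemize}

For $x\in X$, let $A$ act on $\ell^2(\Z^d)$ by
\[
fu^n\cdot\varepsilon_m=f((m+n)\cdot x)\,\varepsilon_{m+n},
\]
and let $M_k(A)$ act on $\ell^2=\ell^2(\Z^d)^k$. The norm of a given matrix is bounded independently of $x$, and a nonzero
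matrix acts nontrivially for some $x$. Let $\mathsf n_i$ be multiplication by the $i$th coordinate, and put
\[
\ell^2_j=\{\psi:(1+|\mathsf n|)^j\psi\in\ell^2\},\qquad\Sch=\bigcap_{j\ge0}\ell^2_j.
\]
Each $a\in M_k(A)$ preserves all of these spaces, and $[\mathsf n_i,a]=\delta_i(a)$. Consider the operators
\[
\xi_i=\mathsf n_i+t_i
\]
on $\Sch$. By Proposition~\ref{prop:der},
\begin{equation}\label{eq:xi}
[\xi_i,b]=\delta_{c_i}(b)\quad(b\in B),\qquad[\xi_i,\xi_j]=\Omega_{ij}.
\end{equation}
So the $\xi_i$ commute with $E$. In particular they preserve $p\Sch$, and on that space they commute with one another.

\begin{lemma}\label{lem:L}
There are constants $\mu\ge1$ and $C_2>0$ such that, for all $x\in X$ and $m\in\Z^d$, the operator
\[
L_m=\mu+\sum_i(\xi_i-m_i)^2
\]
extends to a bijection $\ell^2_2\to\ell^2$ whose inverse is compact on $\ell^2$, with $s_j(L_m\inv)\le C_2\,j^{-2/d}$. The root
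spaces of $L_m\inv$ are finite-dimensional subspaces of $\Sch$, and they span a dense subspace of $\ell^2$.
\end{lemma}

\begin{proof}
Let $T=\mu+|\mathsf n-m|^2$, with domain $\ell^2_2$. Then
\[
L_m-T=\sum_i\bigl(2t_i(\mathsf n_i-m_i)+\delta_i(t_i)+t_i^2\bigr),
\]
and this formula defines the extension. The operators $T\inv$ and $(\mathsf n_i-m_i)T\inv$ are compact, of norm at most
$\mu^{-1/2}$. So $Q=(L_m-T)T\inv$ is compact, and we can choose $\mu$, independently of $x$ and $m$, so that $\|Q\|\le1/2$. Then
\[
L_m\inv=T\inv(1+Q)\inv.
\]
Counting lattice points in balls bounds $s_j(T\inv)$ by a constant times $j^{-2/d}$. Since $s_j(L_m\inv)\le2s_j(T\inv)$, we
obtain $C_2$. The operator $(1+Q)\inv-1$ is compact, so Keldysh's theorem gives the density.

Let $W$ be a root space. It is finite-dimensional because $L_m\inv$ is compact and injective. We have $W\subseteq\ell^2_2$ and
$L_mW=W$. If $W\subseteq\ell^2_j$ for some $j\ge2$, then $TW\subseteq W+(L_m-T)W\subseteq\ell^2_{j-1}$, and so
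$W\subseteq\ell^2_{j+1}$. Hence $W\subseteq\Sch$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Distinct elements $\gamma_1,\dots,\gamma_N$ of $\G_g$ lie in disjoint open bisections on which $c$ is constant. So, for a given
$C$, the set of units $g$ where the required inequality holds for all $R$ is closed. It suffices to find $C$ for which this set
is dense.

Let $U\subseteq\go$ be a nonempty clopen set, and choose $x$ such that $1_U\in E$ acts nontrivially on $\ell^2$. By
Lemma~\ref{lem:L} there is a root space $W$ of $L_0\inv$ with $1_UW\ne0$. Since $L_0$ commutes with $1_U$, the space $1_UW$ is a
generalized eigenspace of $L_0$ on $1_U\Sch$. On $1_U\Sch$ the operators $\xi_i$ and the elements of $E$ all commute with one
another, and hence with $L_0$. They therefore have a common eigenvector $\psi$ in the finite-dimensional space $1_UW$. That is,
there are $g\in U$ and $\lambda\in\C^d$ with
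\[
h\psi=h(g)\psi\quad(h\in E),\qquad\xi_i\psi=\lambda_i\psi.
\]
As $\mathsf n_i$ is symmetric, $|\operatorname{Im}\lambda_i|\le\|t_i\|$. So there is $m\in\Z^d$ with $|\lambda-m|\le C_3$,
where $C_3$ depends only on $t_1,\dots,t_d$.

For $\gamma\in\G_g$ choose a compact open bisection $V\ni\gamma$ on which $c$ is constant, and put $\psi_\gamma=1_V\psi$. This
vector is nonzero, because $1_{V\inv}\psi_\gamma=\psi$. By \eqref{eq:xi},
\[
\xi_i\psi_\gamma=(\lambda_i+c_i(\gamma))\psi_\gamma.
\]
Also $h\psi_\gamma=h(r(\gamma))\psi_\gamma$ for $h\in E$. Since $\G$ is principal, the $\psi_\gamma$ are linearly independent.

Suppose that $N$ distinct elements $\gamma\in\G_g$ satisfy $|c(\gamma)|\le R$. They give $N$ independent eigenvectors of
$L_m\inv$, whose eigenvalues have absolute value at least $(\mu+(R+C_3)^2)\inv$. Weyl's inequality, together with
$N!\ge(N/3)^N$, yields
\[
\bigl(\mu+(R+C_3)^2\bigr)^{-N}\le C_2^N(N!)^{-2/d}\le\bigl(C_2(3/N)^{2/d}\bigr)^N.
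\]
Therefore
\[
N\le3\,C_2^{d/2}\bigl(\mu+(R+C_3)^2\bigr)^{d/2}\le C(1+R)^d,
\]
with a constant $C$ that does not depend on $U$.
\end{proof}

\section{Example: Cantor minimal systems}\label{sec:cms}

A \emph{Cantor minimal system} $(X,T)$ is a homeomorphism of the Cantor set all of whose orbits are dense. The Steinberg
algebra of its transformation groupoid is the simple ring
\[
A_K(X,T)=C(X,K)\rtimes_T\Z.
\]
Two systems $(X,T)$ and $(Y,S)$ are \emph{flip conjugate} if $T$ is conjugate to $S$ or to $S\inv$. By a theorem of Boyle, this
happens if and only if their transformation groupoids are isomorphic; see \cite[Theorem~2.4]{GPS}. For a nonempty clopen set
$V\subseteq X$, the first return map $T_V$ is again a Cantor minimal system. Its groupoid is the reduction to $V$ of the groupoid
of $T$, and its algebra is the full corner $1_VA_K(X,T)1_V$.

\begin{thm}\label{thm:cms}
Let $K$ be a field of characteristic zero, and let $(X,T)$ and $(Y,S)$ be Cantor minimal systems.
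\begin{enumerate}[(a)]
\item The rings $A_K(X,T)$ and $A_K(Y,S)$ are isomorphic if and only if $T$ and $S$ are flip conjugate.
\item They are Morita equivalent if and only if $T_V$ and $S_U$ are flip conjugate for some nonempty clopen sets
$V\subseteq X$ and $U\subseteq Y$.
\end{enumerate}
\end{thm}

\begin{proof}
In both parts the dynamical condition is sufficient, by the remarks above.

For necessity, note that both rings have centre $K$. An isomorphism or a Morita equivalence between them induces an automorphism
of $K$. That automorphism extends to $A_K(X,T)=K\otimes_\Q A_\Q(X,T)$, and after composing with the inverse of the extension we
may assume $K$-linearity.

Suppose that one of the systems, say $(X,T)$, has an infinite subshift factor. Being minimal, this factor has no periodic points,
so Theorem~\ref{thm:main} applies. In case (a) it shows that the two groupoids are isomorphic. In case (b), the isomorphism
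\eqref{eq:HV} restricts to an isomorphism between the reductions to $U_1$ and to $V_1$. Boyle's theorem finishes both cases.

Otherwise all subshift factors of both systems are finite. Then both are inverse limits of finite cycles, that is, odometers. Let
$\mathfrak a$ and $\mathfrak b$ be their supernatural numbers. Lemma~\ref{lem:K}(a) holds for every action. It identifies
$KH_0(A_K(X,T))$ with the group of rationals whose denominators divide $\mathfrak a$, in such a way that the class of the identity
is $1$. In case (a) it follows that $\mathfrak a=\mathfrak b$, so the odometers are conjugate. In case (b) the two groups are
isomorphic, so $\mathfrak a/a=\mathfrak b/b$ for some positive integers $a\mid\mathfrak a$ and $b\mid\mathfrak b$. The odometers of
types $\mathfrak a/a$ and $\mathfrak b/b$ are first return maps of $T$ and $S$, which completes the proof.
\end{proof}

Thus $A_\C(X,T)$ is a much finer invariant than its completion $C(X)\rtimes_T\Z$, which remembers exactly the strong orbit
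equivalence class of $T$ \cite[Theorem~2.1]{GPS}.

\begin{example}
Boyle and Handelman \cite{BH} showed that the dyadic odometer is strongly orbit equivalent to Cantor minimal systems of every
topological entropy. All of these systems have the same $C^*$-algebra, the Bunce--Deddens algebra of type $2^\infty$. Entropy is an
invariant of flip conjugacy, so by Theorem~\ref{thm:cms} it is an invariant of the ring $A_\C(X,T)$. Hence this one $C^*$-algebra is
the completion of continuum many simple Steinberg algebras, no two of which are isomorphic as rings.
\end{example}

\end{document}
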